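\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exam}[The]{Example}
\newtheorem{Qst}[The]{Question}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Qu}{\mathbf{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\mathrm{vol}}
\numberwithin{equation}{section}

\title[Contact manifolds and mixed singularities]{Every contact manifold is the link of a mixed singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

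\begin{document}

\begin{abstract}
We prove that every closed connected cooriented contact manifold is the
link of an isolated singularity defined by polynomials in $z$ and $\bar z$,
with the contact structure induced from the standard one on small round
spheres. The punctured variety can be taken symplectic. Every supporting
open book is the Milnor open book of a mixed function on such a singularity,
after at most one positive stabilization, and with none in dimensions
congruent to $3$ modulo $4$. If the manifold has a stably complex filling
that is stably parallelizable, the singularity can be chosen to be a mixed
isolated complete intersection. This applies to all contact three-manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Varchenko \cite{Var} associated a contact manifold to every isolated complex
singularity. Caubel, N\'emethi and Popescu-Pampu \cite{CNP} showed that it
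is supported, in the sense of Giroux \cite{Gir}, by the Milnor open books of
holomorphic functions. Few contact manifolds arise in this way. All of them
are symplectically fillable, and in dimension three they are graph manifolds,
each carrying just one such structure up to contactomorphism.

Oka \cite{Oka} began the corresponding study for \emph{mixed} functions,
that is, polynomials or convergent series in $z$ and $\bar z$. The link
$K_r=V\cap S_r^{2n-1}$ of a mixed variety $V\subset\co^n$ need not be contact
for the standard form
\[
 \alpha=2\sum_j(x_j\,dy_j-y_j\,dx_j),
\]
and he found a class of hypersurfaces for which it is. Rabelo and Seade
\cite{RS} passed to \emph{mixed ICIS}: germs $F:(\co^n,0)\to(\co^k,0)$ with
positive-dimensional zero fiber that are submersions along it away from the
origin. They asked how much of the holomorphic picture of contact links and
open books survives in this setting. Their contact links have a polar
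rotation as Reeb flow, or are deformations of links already known to be
contact. In a different direction, Milnor open books of mixed functions on
$\co^2$ can support overtwisted structures on the ambient sphere
\cite{Ish,KO}; those structures are not induced by $\alpha$.

Without contact structures, the realization problem was solved by Akbulut
and King. A closed manifold is the link of an isolated real algebraic
singularity exactly when it bounds \cite{AK1}, and all classical knots occur
in $\re^4$ \cite{AK2}; see also Bode \cite{Bode}. The general construction
collapses the manifold onto a spine, and does not control any differential
inequality on the small links.

Our main result is the contact version of their theorem. \emph{Every closed
connected cooriented contact manifold $(M,\xi)$ of dimension $2m-1\ge3$ is
contactomorphic to all the small links $(K_r,\ker\alpha)$ of a mixed variety
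$V\subset\co^n$ that is nonsingular and symplectic on a punctured
neighborhood of the origin} (Theorem~\ref{main}). Moreover, any open book
supporting $\xi$ is given by $g/|g|$ for a mixed polynomial $g$ on such a
variety. For odd $m$ we may first need one positive stabilization. So mixed
singularities realize both sides of Giroux's correspondence in every
dimension.

The link of a mixed ICIS bounds a stably parallelizable manifold. We show
that, if the stable complex structure of $\xi$ extends over some such
manifold, then $V$ can be taken to be a mixed ICIS (Theorem~\ref{icis}). This
condition is homotopical, it is necessary for hypersurfaces, and it always
holds in dimension three. Thus \emph{every closed connected contact
three-manifold is the contact link of a mixed ICIS}
(Corollary~\ref{three}).

The difficulty is one of parity. In polar coordinates, a polynomial is
invariant under $(q,t)\mapsto(-q,-t)$. If the rescaled links converge
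smoothly as $t\to0$, their limit is therefore antipodally symmetric. For a
general $M$ the links have to degenerate, and the contact condition must
survive polynomial approximation uniformly along the degeneration.

We first cover an almost complex filling of $M$ by $d$ small balls.
Inclusion--exclusion gives contact manifolds $H_I$, for
$I\subset\{1,\ldots,d\}$, such that $H_I$ and $H_{I\cup\{j\}}$ coincide
inside the $j$th ball. Here $H_\emptyset$ is the boundary of the filling, and
every other nonempty $H_I$ is a standard contact sphere
(Proposition~\ref{incl}). Next we place $H_I$ in the $I$th orthant of the
hypersurface $x_1\cdots x_d=t$. Polynomials in the $x_j^2$ and $x_j^3$
distinguish the orthants, and their derivatives in the coordinates
$x_j^2-x_d^2$ stay bounded as $t\to0$. This gives the required uniformity
(Proposition~\ref{model}). Finally we absorb the spheres by connected sums,
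take a cone, and embed it so that $\alpha$ induces the given form.

Several ingredients are borrowed. Covering a filling by balls and absorbing
the resulting spheres is the strategy of \cite{AK1,AK2}. The cone over
antipodally symmetric equations is Looijenga's device \cite{Loo}. The
equations $x_j^2-x_d^2=\text{const}$ are a form of the mirror construction
\cite{Dav}. The connected sum is Weinstein's \cite{Wei}, and
Lemma~\ref{cut} is a simple case of Gromov's local flexibility \cite{BH}.

\section{Giroux pairs}

\subsection{Definitions}

Fix $m\ge2$. Contact structures are cooriented, and contact manifolds are
oriented by their contact volume. A \emph{pair} $\Pi=(\beta,g)$ consists of
a real one-form $\beta$ and a complex function $g=g_1+ig_2$. Put
\[
 \Omega(\beta,g)=(m-1)\,\beta\wedge(d\beta)^{m-2}\wedge dg_1\wedge dg_2
 +(d\beta)^{m-1}\wedge(g_1\,dg_2-g_2\,dg_1).
\]

\begin{Def}
A pair on a $(2m-1)$-manifold is a \emph{Giroux pair} if $\beta$ is contact
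and $\Omega(\beta,g)$ is a positive multiple of $\beta\wedge(d\beta)^{m-1}$.
Two closed manifolds with Giroux pairs are \emph{equivalent} if they are the
end fibers of a smooth bundle over $[0,1]$ carrying a pair that is Giroux on
every fiber.
\end{Def}

We use the following facts \cite[Section 2 and Appendix]{LMN}. For a Giroux
pair on a closed manifold, $0$ is a regular value of $g$, the \emph{binding}
$g^{-1}(0)$ meets every component, and $g/|g|$ is an open book supporting
$\xi=\ker\beta$. Conversely, every supporting open book comes from a Giroux
pair. Every closed contact manifold has a supporting open book, by Giroux and
Mohsen \cite{Gir}; see also \cite{BHH}. Equivalent pairs have diffeomorphic
open books and, by Gray stability, contactomorphic contact structures.

Let $R$ be the Reeb field and $J$ a complex structure on $\xi$ compatible
with $d\beta$. Write $\partial g$ and $\bar\partial g$ for the linear and
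antilinear parts of $dg|_\xi$. With suitably normalized norms,
\begin{equation}\label{ratio}
 \frac{\Omega(\beta,g)}{\beta\wedge(d\beta)^{m-1}}
 =|\partial g|^2-|\bar\partial g|^2
 +\operatorname{Im}\bigl(\bar g\,dg(R)\bigr).
\end{equation}
Thus the form $\sum_j(x_jdy_j-y_jdx_j)$ on $S^{2m-1}$ gives a Giroux pair
with each of the functions $z_1$ and $z_1^2+\cdots+z_m^2$. We denote these
two pairs by $\Sp$ and $\Qu$, respectively.

\begin{Lem}\label{cut}
Consider a submersion with $(2m-1)$-dimensional fibers, and a compact subset
$C$ of its source. Let $\Pi_0$ be a pair that is Giroux on the fibers, and
$\Pi_1$ a pair defined near $C$. Suppose that, after restriction to the
fibers, $\Pi_0$ and $\Pi_1$ have the same values at the points of $C$, and
that all their convex combinations are Giroux at these points. Let
$\varepsilon>0$ be small. Let $\chi$ be a smooth function with values in
$[0,1]$, equal to one near $C$, supported within distance $\varepsilon$ of
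$C$, and with $|d\chi|\le\varepsilon/\dist(\cdot,C)$. Then
$\Pi_0+\tau\chi(\Pi_1-\Pi_0)$ is Giroux on the fibers for $0\le\tau\le1$.
\end{Lem}

\begin{proof}
The Giroux condition is an open condition on the values of
$\beta,d\beta,g,dg$. The convex combinations satisfy it uniformly on a
compact neighborhood of $C$. At each point, the values for the new pair
differ from those of a convex combination only by
$\tau\,d\chi\wedge(\Pi_1-\Pi_0)$. On the fibers
$\Pi_1-\Pi_0=O(\dist(\cdot,C))$, so this term is $O(\varepsilon)$.
\end{proof}

Such cut-offs form a convex set. One is obtained by smoothing a slowly
varying function of $\log\dist(\cdot,C)$.

\subsection{Connected sums}\label{sums}

Use coordinates $(u+iv,z)$ on $\co\times\co^{m-1}$. For functions $a(u)$ and
$b(u)$ with $b'>-1$, put
\[
 \varphi_a=a(u)+v^2+|z|^2,\qquad
 \lambda_b=b(u)\,dv-v\,du+\sum_j(x_j\,dy_j-y_j\,dx_j).
\]
The form $d\lambda_b$ is symplectic. The derivative of $\varphi_a$ along its
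Liouville field is $T=(a'b+2v^2)/(1+b')+|z|^2$, and expansion gives
\begin{equation}\label{handle}
 d\varphi_a\wedge\lambda_b\wedge(d\lambda_b)^{m-1}=\frac Tm(d\lambda_b)^m,
 \qquad
 d\varphi_a\wedge\Omega(\lambda_b,z_1)=\frac{T+|z_1|^2}{2m}(d\lambda_b)^m.
\end{equation}
Hence $(\lambda_b,z_1)$ is a Giroux pair on $\{\varphi_a=0\}$, inducing the
boundary orientation of $\{\varphi_a\le0\}$, provided that
\begin{equation}\label{ab}
 b'>-1,\qquad a'b\ge0,\qquad a'b>0\ \text{ wherever }a=0.
\end{equation}

Take $a_0=1-u^2$ and $b_0=-u/2$. For small $|t|$, the level
$\{\varphi_{a_0}=t\}$ is a hyperboloid with two sheets, whose tips lie on
$z_1=0$. Let $q$ be a binding point of a Giroux pair $(\beta,g)$. By
\eqref{ratio}, there is a linear identification of the tangent spaces at $q$
and at either tip that matches $\beta,d\beta$ with
$\lambda_{b_0},d\lambda_{b_0}$, and matches $dg|_\xi$ with a positive
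multiple of $dz_1$. These identifications form a connected set. Extend one
to a chart. By Lemma~\ref{cut}, the pair can be deformed to agree with
$(\lambda_{b_0},z_1)$ near $q$. We call this \emph{normalizing} the pair at
$q$. It can be done in one-parameter families.

For small $\eta>0$, choose an even function $a_\eta$ such that
\[
 a_\eta=a_0\ \text{ for }|u|\ge1+\eta,\qquad
 a_\eta(0)=0>a_\eta''(0),\qquad u\,a_\eta'(u)<0\ \text{ for }u\ne0.
\]
Normalize two pairs $M$ and $M'$ using the two tips. Take $\eta$ and $|t|$ so
small that the caps $|u|\le1+\eta$ lie in the normalized regions, and replace
$\{\varphi_{a_0}=t\}$ by $\{\varphi_{a_\eta}=t\}$. If $t<0$ the result is
equivalent to $M\sqcup M'$, because the segment from $a_0-t$ to $a_\eta-t$
satisfies \eqref{ab}. If $t>0$ the caps become a neck, and we obtain a Giroux
pair $M\#M'$. Once the binding components are fixed, any two sets of choices
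can be joined by a path, and the choices can be carried along a deformation
of $M$ or $M'$. So the sum respects equivalence.

\begin{Lem}\label{unit}
If $H$ is equivalent to $\Sp$, then $M\#H$ is equivalent to $M$.
\end{Lem}

\begin{proof}
The binding of $\Sp$ is connected, so it suffices to treat one convenient
$H$. Change $a_0$ and $b_0$ on $u\ge2$ so that $b_0'>-1$, both $a_0'$ and
$b_0$ are negative on $(0,4)$ and positive on $(4,\infty)$, and
$a_0\to\infty$ as $u\to\infty$. Let $H$ be the part of
$\{\varphi_{a_0}=t\}$ in $u\ge1/2$. Linear interpolation to
$a=(u-4)^2-1$ and $b=u-4$ preserves \eqref{ab} there, so $H$ is equivalent to
$\Sp$.

Outside a fixed part of $M$, the sum $M\#H$ is given by $b=b_0$ and a
function $a$ with a single zero $u_1>4$, increasing on $(-\infty,0)$ and
$(4,\infty)$ and decreasing on $(0,4)$. We make four linear interpolations,
all stationary on $u\le-2$.
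\begin{enumerate}
\item Move $b$ to a function that vanishes on $[0,4]$ and is positive
elsewhere, keeping $b'>-1$.
\item Move $a$ to a function with $a'>0$, keeping it fixed on $u\ge u_1$.
\item Move $b$ to a positive function equal to $-u/2$ on $u\le-1/2$, keeping
$b'>-1$.
\item Move $a$ to a function with $a'>0$ that equals $1-u^2-t$ on $u\le-1/2$.
\end{enumerate}
Each step preserves \eqref{ab}, and the last one ends at the original cap of
$M$.
\end{proof}

An \emph{$s$-fold stabilization} of a pair is an iterated sum with $s$ copies
of $\Qu$. On open books these are positive stabilizations; for $m=2$ each is
a connected sum with a positive Hopf link. They do not change the contact
manifold, by the proof of Lemma~\ref{unit} with the functions $g$ omitted.

\section{Almost complex fillings and inclusion--exclusion}

\subsection{Fillings}

Let $(\beta,g)$ be a Giroux pair on a closed connected manifold $M$. Let
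$M^{(s)}$ be the disjoint union of $M$ and $s$ copies of $\Qu$. Extend $J$
from $\xi$ to $\re\nu\oplus TM^{(s)}$ by $J\nu=R$, where $\nu$ stands for the
outward normal of a filling. Define a complex linear form $\ell$ on this
bundle by
\[
 \ell(\nu)=g,\qquad \ell|_\xi=\partial g.
\]
By \eqref{ratio}, $\ell$ is nowhere zero.

\begin{Def}
The contact manifold $(M,\xi)$ satisfies \emph{condition} (P) if $M$ bounds
a compact stably parallelizable manifold over which $J$ extends as a stable
complex structure.
\end{Def}

\begin{Prop}\label{fill}
For some $s$ there is a compact connected manifold $W$, with
$\partial W=M^{(s)}$, over which $J$ extends to an almost complex structure
and $\ell$ to a nowhere zero complex linear form. One can take $s=0$ if $m$
is even, and $s\le1$ if $m$ is odd. Under condition \textup{(P)} one can
instead take $W$ stably parallelizable and $s<2^m$.
\end{Prop}

\begin{proof}
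Complex bordism vanishes in odd degrees \cite{Mil}, so $M$ has a stably
complex filling. For any stably complex filling $W$ of $M^{(s)}$ we can write
\[
 TW\oplus\re^{2l}\cong\mathcal E\oplus\co^l,
\]
where $\mathcal E$ has complex rank $m$ and the splitting extends the given
one on $\partial W$. Indeed, the space of complex $l$-frames in $\co^{m+l}$
is $2m$-connected.

Let $e(W)$ be the algebraic number of zeros of an extension of $\ell$ to a
section of $\mathcal E^*$. This relative Chern number is additive under
disjoint union and is unchanged by taking interior connected sums of
components. It equals $\pm1$ for the ball filling $\Qu$, since on $\Qu$ the
form $\ell$ is homotopic through nonzero forms to $d(\sum z_j^2)$. On a
closed manifold it is the top Chern number, up to sign. That number is $2^m$
for the stably parallelizable manifold $(\co P^1)^m$, and $m+1$ for
$\co P^m$. Using disjoint unions and inverses in bordism, we get every
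integer when $m$ is even. Multiplying by $\co P^1$, we get every even integer
when $m$ is odd. So, with $s$ as stated, we can arrange that $W$ is connected
and $e(W)=0$. Then $\ell$ extends to $\mathcal E$ without zeros.

It remains to identify $\mathcal E$ with $TW$, by a classical argument. They
are the complements of two real $2l$-frames that agree on $\partial W$. The
space of $2l$-frames in $\re^{2m+2l}$ is $(2m-1)$-connected, with
$\pi_{2m}=\mathbb Z$, and the complement of a generator is $TS^{2m}$. Thus
the only obstruction to a homotopy relative to $\partial W$ is an integer,
and twice this integer is the difference between the Euler numbers of $TW$
and $\mathcal E$ relative to $\nu$. A connected sum with the stably framed
manifold $S^2\times S^{2m-2}$ or $S^1\times S^{2m-1}$ changes the first Euler
number by $2$ or $-2$. It leaves the second one and $e(W)$ unchanged, and it
preserves stable parallelizability. Finitely many such sums remove the
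obstruction.
\end{proof}

\subsection{A pair on the unit sphere bundle}

Attach a cylindrical end to $W$, obtaining $\widehat W$ with a collar
$\partial W\times(-3,\infty)$ in which $\partial W$ is the zero level. Take
$J$, $\ell$ and a Hermitian metric to be translation invariant on the collar.
We require $\nu$ and $R$ to be orthonormal and orthogonal to $\xi$, and the
metric on $\xi$ to be $\frac12d\beta(\cdot,J\cdot)$.

Let $\Sigma\to\widehat W$ be the unit tangent bundle. The Levi-Civita
connection splits its tangent space at $v\in\Sigma_q$ as
$T_q\widehat W\oplus v^\perp$. For a symmetric endomorphism $A\ge0$ of
$v^\perp$, put
\[
 L(v,A)=\{(X,AX):X\in v^\perp\},
\]
oriented like $v^\perp$, with $v$ as outward normal. This is the tangent
space to the Gauss lift of a hypersurface with unit normal $v$ and shape
operator $A$.

\begin{Lem}\label{gauss}
There are a pair $\Pi$ on $\Sigma$ and a number $\varepsilon_0>0$ such that:
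\begin{enumerate}
\item $\nu^*\Pi=(\beta,g)$ on $\partial W$, and each fiber of $\Sigma$ is
equivalent to $\Sp$;
\item for $v$ over $W$ and $A\ge0$, the pair $\Pi$ is Giroux on $L(v,A)$,
with the given orientation, whenever $A\ge1/\varepsilon_0$ or
$\dist(v,\nu(\partial W))\le\varepsilon_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Pi_0$ consist of the form $(X,X')\mapsto\langle Jv,X'\rangle$ and the
function $\ell(v)$. On each fiber it is equivalent to $\Sp$. Near
$C=\nu(\partial W)$, define a map $\pi$ to $\partial W$ by projecting $v$ to
$T\partial W$ along the collar and applying the exponential map of
$\partial W$. Then $\pi\circ\nu=\operatorname{id}$, and at $\nu(q)$
\begin{equation}\label{dpi}
 d\pi(X,X')=X+X'\qquad(X,X'\in T_q\partial W).
\end{equation}
Put $\Pi_1=\pi^*(\beta,g)$. On the fiber, at the point $\nu(q)$, the two
one-forms agree, and so do their differentials, by the choice of metric. Both
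functions take the value $g(q)$. For $(1-\tau)\Pi_0+\tau\Pi_1$, the right
side of \eqref{ratio} at this point is
\[
 |\partial g|^2-\tau^2|\bar\partial g|^2+(1-\tau)|g|^2
 +\tau\operatorname{Im}\bigl(\bar g\,dg(R)\bigr).
\]
This is concave in $\tau$ and positive at $\tau=0,1$. Lemma~\ref{cut} now
gives a pair $\Pi$ that satisfies (1) and equals $\Pi_1$ near $C$.

With $B=A(1+A)^{-1}$ we have $L(v,A)=\{((1-B)X,BX)\}$. As $v$ ranges over
$\Sigma|_W$ and $B$ over all symmetric maps with $0\le B\le1$, these planes
form a compact family. The assertion in (2) holds for $B=1$, by (1). It also
holds for $v\in C$, since $d\pi((1-B)X,BX)=X$ by \eqref{dpi}. Being open, it
holds on a neighborhood of these two compact sets.
\end{proof}

\subsection{Convex hypersurfaces}

Write $I\triangle j$ for the set obtained from $I$ by adding or removing $j$.

\begin{Prop}[Inclusion--exclusion]\label{incl}
There are an odd $d\ge3$, open sets $U_1,\ldots,U_d$ covering $W$, and, for
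each $I\subset\{1,\ldots,d\}$, a function $f_I$ and a pair $\Pi_I$ on
$\widehat W$, such that:
\begin{enumerate}
\item $f_I=f_{I\triangle j}$ and $\Pi_I=\Pi_{I\triangle j}$ on $U_j$;
\item $f_I>0$ outside $W$, zero is a regular value of $f_I$, and $\Pi_I$ is a
Giroux pair on $H_I=f_I^{-1}(0)$ inducing the boundary orientation of
$\{f_I\le0\}$;
\item $H_\emptyset=M^{(s)}$ with its given pair, and every other $H_I$ is
empty or equivalent to $\Sp$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $f_\emptyset$ be a convex function of the collar coordinate, equal to
that coordinate on $[-1/2,\infty)$ and to $-1$ below $-2$. Extend it by $-1$.
Then $\Hess f_\emptyset\ge0$ and $|\nabla f_\emptyset|\le1$.

Take $\delta>0$ so small that balls of radius at most $5\delta$ are strongly
convex and the squared distance from the center has Hessian at least $1$ on
them. Cover $W$ by an odd number $d\ge3$ of balls $U_j=B(q_j,\delta)$. Choose
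a smooth convex function $\gamma\ge0$ on $[0,\infty)$ that vanishes on
$[0,\delta^2]$ and has $\gamma(4\delta^2)>1$. Let $h_j$ be a smooth function
equal to $\gamma(\dist(\cdot,q_j)^2)$ on $B(q_j,3\delta)$ and greater than
$1$ outside $B(q_j,2\delta)$. Put
\[
 f_I=f_\emptyset+\sum_{j\in I}h_j .
\]
At a zero of $f_I$ where $\sum_Ih_j=0$ we have $df_I=df_\emptyset\ne0$. By
Sard's theorem for the functions $-f_\emptyset/\sum_Ih_j$, the other zeros
become regular after multiplying all the $h_j$ by a generic constant greater
than $1$.

Let $\Pi_I$ be the pullback of $\Pi$ by $\nabla f_I/|\nabla f_I|$, multiplied
by a cut-off function of $|\nabla f_I|$. We use the same cut-off for all $I$,
zero near $0$ and equal to one near all values taken on the $H_I$. Since
$h_j=0$ on $U_j$, assertion (1) holds. The assertions about $H_\emptyset$
follow from Lemma~\ref{gauss}(1).

Suppose that $I$ and $H_I$ are nonempty. The set $\{f_I\le0\}$ lies in $W$
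and in $B(q_j,2\delta)$ for each $j\in I$, and $f_I$ is convex on
$\bigcap_IB(q_j,3\delta)$. Choose $o$ with $f_I(o)<0$, and consider
\[
 f=f_I+\tau\dist(\cdot,o)^2,\qquad 0\le\tau<\infty.
\]
By convexity, zero is a regular value of $f$. Near its zero set we have
$f=f_\emptyset+\sum_i\gamma_i(r_i^2)$, where the $r_i$ are distance
functions, at most $4\delta$ on the zero set, and the $\gamma_i$ are convex
and nondecreasing with $\gamma_i(0)=0$. Put $\mu=\sum_i\gamma_i'(r_i^2)$. On
$\{f=0\}$ we obtain
\[
 \Hess f\ge\mu,\qquad |\nabla f-\nabla f_\emptyset|\le8\delta\mu,\qquad
 |f_\emptyset|\le16\delta^2\mu .
\]
In particular, the shape operator satisfies $A\ge\mu/(1+8\delta\mu)\ge0$.
There are two cases. If $\mu\ge\delta^{-1/2}$, then $A\ge1/\varepsilon_0$ for
small $\delta$. If $\mu\le\delta^{-1/2}$, then the point is within
$16\delta^{3/2}$ of $\partial W$ and $\nabla f$ is within $8\delta^{1/2}$ of
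$\nu$. So, for $\delta$ small independently of $d$, $I$ and $\tau$,
Lemma~\ref{gauss}(2) shows that $\Pi$ is Giroux on the whole Gauss lift of
$\{f=0\}$, with the correct orientation. For $\tau=0$ this proves (2).

The function $X\mapsto f(\exp_o(\tau^{-1/2}X))$ depends smoothly on
$\tau^{-1/2}$, and equals $f_I(o)+|X|^2$ at $\tau^{-1/2}=0$. Hence the Gauss
lifts form a smooth family over $0\le\tau\le\infty$ that ends at the fiber
$\Sigma_o$. This proves (3).
\end{proof}

\section{Polynomial models}\label{s3}

Throughout this section $W$ and $s$ are as in Proposition~\ref{fill}.

\subsection{The ambient variety}

\begin{Lem}\label{ambient}
There are $c\ge1$ and a connected orientable manifold
$Y\subset S^{L-1}\subset\re^L$ of dimension $2m-1+c$, the preimage of a
nonsingular algebraic subset of $\re P^{L-1}$, such that:
\begin{enumerate}
\item the equations $p_1=\cdots=p_c=0$ cut out of $Y$, transversally, a
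sphere $S^{2m-1}$ on which $p\mapsto-p$ is conjugate to the antipodal map;
\item $Y\cap\{p_1>0\}$ contains an open set diffeomorphic to
$\widehat W\times\re^{c-1}$.
\end{enumerate}
If $W$ is stably parallelizable, one can take $Y=S^{L-1}$.
\end{Lem}

\begin{proof}
A stably parallelizable $W$ embeds in a hemisphere of large dimension with
trivial normal bundle. In general, take $c=1$. Let $Y_+$ be the double of $W$
minus a small open ball in its second half. Glue two copies of $Y_+$ by the
antipodal map of the boundary. The result has a free involution exchanging
the copies. Embed it equivariantly in a sphere of large dimension, so that
$p_1$ is positive exactly on the interior of $Y_+$ and vanishes
transversally. By King's theorem \cite{King}, a closed submanifold of
$\re P^{L-1}$ of dimension less than $(L-1)/2$ can be $C^\infty$-approximated
by nonsingular algebraic subsets. Apply this to the quotient. Both properties
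persist, by transversality.
\end{proof}

Put $N=L+d$ and $k=c+d$, and let
\[
 X=\{q=(p,x)\in S^{N-1}\subset\re^L\times\re^d:\ p\in\re\cdot Y\}.
\]
Its part $X^\circ=\{p\ne0\}$ is the product of $Y$ and the open ball $B^d$.
It is a connected orientable manifold of dimension $2m-1+k$.

We consider triples $D=(E,\beta,g)$ on $X\times[-\varepsilon,\varepsilon]$,
where $E$ takes values in $\re^k$ and $(\beta,g)$ now denotes an arbitrary
pair. All three are restrictions of smooth objects on $\re^N\times\re$. We
call $D$ \emph{symmetric} if $(q,t)\mapsto(-q,-t)$ preserves $\beta$ and
changes the signs of $E$ and $g$. Write
\[
 Z=\{E=0\},\qquad Z_t=\{q\in X:E(q,t)=0\}.
\]
Let $\vol$ be the Riemannian volume form of $X^\circ\times\re$, and let
$dE=dE_1\wedge\cdots\wedge dE_k$. Define
\begin{gather*}
 \Delta_1\vol=dt\wedge\beta\wedge(d\beta)^{m-1}\wedge dE,\qquad
 \Delta_2\vol=dt\wedge\Omega(\beta,g)\wedge dE,\\
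 \Delta_3\vol=t\,(d\beta)^m\wedge dE,\qquad
 \Delta=\min\{\Delta_1\Delta_2,\ K^2\Delta_1^2-\Delta_3^2\},
\end{gather*}
where $K$ is a constant. At a point of $Z$, the inequality $\Delta>0$ says
that $E(\cdot,t)$ is a submersion, that $(\beta,g)$ is Giroux on $Z_t$, and
that
\begin{equation}\label{sympl}
 |t\,(d\beta)^m|<K\,|dt\wedge\beta\wedge(d\beta)^{m-1}|\qquad\text{on }Z.
\end{equation}
We shall enlarge $K$ and shrink $\varepsilon$ finitely many times.

\subsection{One hypersurface in each orthant}

\begin{Prop}\label{model}
There are a symmetric triple $D$ with $Z\subset X^\circ\times\re$, and an
even polynomial $\sigma\ge0$ on $\re^N\times\re$ whose zero set $C$ in
$X\times\re$ lies in $Z_0\times\{0\}$, such that:
\begin{enumerate}
\item near $C$, the triple $D$ equals a symmetric polynomial triple $D_0$,
and $C$ has codimension at least two in $X^\circ$;
\item on $Z\setminus C$ we have $\Delta>0$, and $\Delta_1$ has constant sign;
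\item for $t>0$, $Z_t$ is equivalent to the disjoint union of $M^{(s)}$ and
copies of $\Sp$; one copy, the \emph{base}, is independent of $t$ and
invariant under $q\mapsto-q$;
\item the closure of each component of $Z\cap\{t>0\}$ contains a point
$(q,0)\notin C$ at which $g=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $O=\widehat W\times\re^{c-1}\times B^d\subset X\cap\{p_1>0\}$, with
coordinates $(w,\zeta,x)$. Put
\[
 P=x_1\cdots x_d,\qquad y_j=x_j^2-x_d^2\quad(j<d).
\]
Let $O_I\subset O$ be the closed orthant on which $x_j\le0$ for $j\in I$ and
$x_j\ge0$ for $j\notin I$.

\emph{Step 1: smooth equations.} Let $\delta>0$ be small. Choose smooth
functions $\psi_j:\widehat W\to[0,4\delta]$ with $\psi_j\ge3\delta$ outside
$U_j$ and $\min_j\psi_j\le\delta$ on $W$. By adding small constants, arrange
that every component of every $H_I$ has a binding point at which the $\psi_j$
are pairwise distinct. Consider the points of $O$ with
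\begin{equation}\label{mirror}
 w\in W,\qquad y_j=\psi_j(w)-\psi_d(w)\ \ (j<d),\qquad |P|\le\varepsilon .
\end{equation}
There $x_i^2-\min_jx_j^2=\psi_i-\min_j\psi_j$. It follows that $|x|<1/4$ for
small $\delta$ and $\varepsilon$, and that
\begin{equation}\label{wall}
 x_i^2<2\delta\quad\Longrightarrow\quad w\in U_i .
\end{equation}

Let $\chi:\re\to[0,1]$ equal $1$ on $(-\infty,-\sqrt\delta\,]$ and $0$ on
$[-\sqrt\delta/2,\infty)$. Put
\[
 \chi_I=\prod_{j\in I}\chi(x_j)\prod_{j\notin I}\bigl(1-\chi(x_j)\bigr),
 \qquad f=\sum_I\chi_I\,f_I(w),\qquad
 \widetilde\Pi=\sum_I\chi_I\,w^*\Pi_I .
\]
By \eqref{wall} and Proposition~\ref{incl}(1), we have $f=f_I(w)$ and
$\widetilde\Pi=w^*\Pi_I$ near every point of $O_I$ satisfying
\eqref{mirror}. Define
\[
 G=\bigl(f,\ \zeta,\ (y_j-\psi_j+\psi_d)_{j<d}\bigr):O\to\re^{k-1}.
\]

Choose a compactly supported function $\varrho(w,\zeta,|x|^2)$ on $O$, with
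values in $[0,1]$ and equal to one near $W\times\{0\}\times\{|x|\le1/4\}$.
Replace $G_1$ by $\varrho f+1-\varrho$. Cut off the other components and
$\widetilde\Pi$ by a similar function equal to one near $\supp\varrho$. This
creates no zeros with $|P|\le\varepsilon$: the equation $G_1=0$ forces
$\varrho>0$ and $w\in W$, and the other equations then force $\varrho=1$.
Extend to $-O$ so that $G$ is even, the one-form is invariant and the
function is odd. Elsewhere on $X$ put $G=(1,0,\ldots,0)$ and
$\widetilde\Pi=0$.

The coordinates $w,\zeta$ are functions of $p$. Also, $\chi(x_j)$ is a smooth
function of $x_j^3$, because $\chi$ is constant near $0$. Thus $G$ and
$\widetilde\Pi$ are pullbacks of smooth objects on $\re^{L+2d}$ under
\[
 \kappa(p,x)=(p,\ x_1^2,\ldots,x_d^2,\ x_1^3,\ldots,x_d^3).
\]

\emph{Step 2: uniform coordinates.} For fixed $y$, the product $P^2$ is a
strictly increasing function of $x_d^2$. So $(w,\zeta,y,P)$ is a topological
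embedding of $O_I$, and $(w,\zeta,y,\log|P|)$ are smooth coordinates on its
interior. From $2\,d\log|P|=\sum_jx_j^{-2}d(x_j^2)$ we get
\[
 d(x_d^2)=\frac{2\,d\log|P|-\sum_{j<d}x_j^{-2}\,dy_j}{\sum_jx_j^{-2}} .
\]
All the coefficients are bounded. The same is then true for the
differentials of $x_j^2$, of $x_j^3=\pm(x_j^2)^{3/2}$ and, for $|x|\le1/2$,
of $|p|=(1-|x|^2)^{1/2}$. Hence, on a fixed neighborhood of the compact set
$\{G=0,\ |P|\le\varepsilon\}\cap O_I$, \emph{the first derivatives of
$\kappa$ in these coordinates are bounded, uniformly as $P\to0$}.

On such a neighborhood $G$ and $\widetilde\Pi$ do not depend on $\log|P|$.
Let $0<|t|\le\varepsilon$, with $t$ of sign $(-1)^{|I|}$. On the level $P=t$,
the map $G$ cuts out transversally a graph over $H_I$, carrying the pair
$\Pi_I$.

\emph{Step 3: approximation.} Approximate the objects on $\re^{L+2d}$ by
polynomial ones, in the $C^1$ norm near $\kappa(X)$. Pull back by $\kappa$
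and symmetrize. We obtain polynomial $G',\beta',g'$ with the symmetries of
$G$ and $\widetilde\Pi$. The zeros of $G'$ with $|P|\le\varepsilon$ lie in
the neighborhoods of Step~2 and their antipodes, and $G_1'>0$ outside
$\pm\supp\varrho$.

By Step~2, the errors and their exterior derivatives are uniformly small in
the coordinates $(w,\zeta,y,\log|P|)$. This also holds along the segment from
$(G,\widetilde\Pi)$ to $(G',\beta',g')$. A single sufficiently good
approximation therefore works for all $t$ as above: the set
$\{G'=0,\ P=t\}\cap O_I$ is cut out transversally, $(\beta',g')$ is Giroux on
it with uniform bounds, and it is equivalent to $H_I$. Since
$dt/t=d\log|P|$, the same bounds give \eqref{sympl} for some $K$.

A calculation gives
\[
 dy_1\wedge\cdots\wedge dy_{d-1}\wedge dP
 =2^{d-1}|\nabla P|^2\,dx_1\wedge\cdots\wedge dx_d .
\]
Thus $(w,\zeta,y,P)$ are local coordinates wherever $\nabla P\ne0$, and they
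define the same orientation in all orthants. In particular, the uniform
bounds on the levels pass by continuity to the points with $P=0$ and
$\nabla P\ne0$.

\emph{Step 4: the base.} Let $\varrho_1$ be an even cut-off, compactly
supported in $\pm O$ and equal to one near $\pm\supp\varrho$. Put
\[
 E=\varrho_1\,(p_1G',\ t-P)
 +(1-\varrho_1)\,(p_1,\ldots,p_c,\pm x_1,x_2,\ldots,x_d).
\]
This map is odd, because $d$ is odd. Outside $\pm\supp\varrho$ its first
component is a positive multiple of $p_1$. Hence $Z_t$ is the disjoint union
of $\{G'=0,\ P=t\}$ and the sphere of Lemma~\ref{ambient}(1), which is the
base. As the pair, take $\varrho_1(\beta',g')$ plus a symmetric extension of
$\Sp$ from the base, supported away from $\supp\varrho_1$. Put
$\sigma=|G'|^2+t^2+|\nabla P|^2$. At a point of $C$ at least two of the $x_j$
vanish, so (1) holds. By Step~3, $\Delta>0$ on $Z\setminus C$.

By Proposition~\ref{incl}(2) and the orientation statement in Step~3,
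$\Delta_1$ has a single sign on the part of $Z\setminus C$ over $O$. Choose
the sign of $x_1$ in $E$ so that $\Delta_1$ has this sign on the base too.
The involution multiplies $\Delta_1$ by a constant $\pm1$, and this constant
is $+1$ because the base is connected and invariant. This proves (2).

For $t>0$, the part of $Z_t$ in $O$ consists of the copies of $H_I$ with
$|I|$ even. The part in $-O$ is antipodal to $Z_{-t}\cap O$, so it consists
of those with $|I|$ odd. On these $g$ is replaced by $-g$, which gives an
equivalent pair. This proves (3).

Finally, a binding point of $H_I$ at which the $\psi_j$ are distinct gives a
point of $O_I$ where exactly one $x_j$ vanishes and where $G$ and the
function of $\widetilde\Pi$ are zero. This zero is transverse on $\{P=0\}$,
so it persists under the approximation. These points, or their antipodes when
$|I|$ is odd, prove (4).
\end{proof}

\subsection{Absorbing the spheres}

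Put $\Theta=|E|+\max(\Delta,0)$.

\begin{Prop}\label{absorb}
The triple $D$ can be changed symmetrically, on a compact part of
$X^\circ\times[-\varepsilon,\varepsilon]$ disjoint from $C$, so that the
following holds for smaller $\varepsilon$. There is a finite symmetric set
$C'\subset\{t=0\}\setminus C$ such that $\Theta>0$ outside $C\cup C'$, and
$\Theta\ge\mathrm{const}\cdot\dist(\cdot,C')^4$ near $C'$, with a positive
constant. For $t>0$, $Z_t$ is equivalent to an $s$-fold stabilization of $M$.
\end{Prop}

\begin{proof}
For each component of $Z\cap\{t>0\}$ other than the base, choose a point $q$
as in Proposition~\ref{model}(4), and a binding point $q'$ of the base.
Bindings have positive dimension, so all these points and their antipodes can
be taken distinct. We describe the change for one couple $q,q'$.

Continue $q$ and $q'$ to binding points of $Z_t$ for small $|t|$, and
normalize the pair at them as in Subsection~\ref{sums}, smoothly in $t$. Since
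$E(\cdot,t)$ is a submersion, the two charts extend to $t$-dependent charts
of $X^\circ$, defined near the two tips in $\co^m\times\re^{k-1}$, in which
\begin{equation}\label{normal}
 E=(\varphi_{a_0}-t,\ \omega),\qquad \omega\in\re^{k-1}.
\end{equation}
By \eqref{handle} and the constancy of the sign of $\Delta_1$, these charts
induce the same orientation of $X^\circ$. After shrinking, they therefore
extend to one chart around the segment $[-1,1]$ of the $u$-axis. The set
$Z_0$ is a finite union of submanifolds of codimension at least two. So we
can arrange that, at $t=0$, the image of the segment meets $Z_0$ only at its
ends, and that all these arcs and their antipodes are disjoint.

Both sides of \eqref{normal} are nonzero along the open segment, and they
agree near its ends. Since $\re^k\setminus\{0\}$ is simply connected, we can
change $E$ near a compact subarc, without creating zeros, so that
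\eqref{normal} holds near the whole segment. Using a cut-off, we also make
the pair equal to $(\lambda_{b_0},z_1)$ near the segment. This does not
change its restriction to $Z_t$.

Now add $\varrho(v,z,\omega)\,(a_\eta-a_0)(u)$ to $E_1$, where $\varrho$ is a
fixed cut-off with small support, equal to one near $0$. On $|u|\le1+\eta$
both $a_\eta$ and $a_0$ are at least $-3\eta$. So, for small $\eta$ and
$|t|$, all zeros with $|u|\le1+\eta$ lie where $\varrho=1$, and the effect is
to replace $\{\varphi_{a_0}=t\}$ by $\{\varphi_{a_\eta}=t\}$.

Make the symmetric changes along the antipodal arcs. These open necks only
for $t<0$, and do not affect the equivalence class of $Z_t$ for $t>0$. Thus,
for small $t>0$, $Z_t$ is the connected sum of the base with all the other
components. Lemma~\ref{unit} gives the last assertion.

Let $C'$ consist of the midpoints of the segments, at $t=0$, and their
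antipodes. At all other changed points of $Z_0$ we have $\Delta>0$, by
\eqref{handle} and because $\Delta_3=0$ there. Near a midpoint, $Z$ is the
graph $t=\varphi_{a_\eta}$, $\omega=0$. On it,
$T\ge\mathrm{const}\cdot|(u,v,z)|^2$ and $t=O(|(u,v,z)|^2)$. So
\eqref{handle} gives $\Delta\ge\mathrm{const}\cdot\dist(\cdot,C')^4$ on $Z$,
for large $K$. Since $E$ is a submersion in $(q,t)$ there, $|E|$ is bounded
below by a multiple of the distance to $Z$. As $\Delta$ is Lipschitz, the
estimate for $\Theta$ follows. It remains to shrink $\varepsilon$.
\end{proof}

\subsection{Relative approximation}

\begin{Prop}\label{poly}
There is a symmetric polynomial triple such that, for all small $t>0$, we
have $Z_t\subset X^\circ$, $\Delta>0$ on $Z_t$, and $Z_t$ is equivalent to an
$s$-fold stabilization of $M$.
\end{Prop}

\begin{proof}
Take $D$ from Proposition~\ref{absorb}. On a compact semialgebraic
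neighborhood of $C$, the function $\Theta$ is continuous and semialgebraic,
and it vanishes only where $\sigma$ does. The \L ojasiewicz inequality
\cite[Corollary 2.6.7]{BCR} gives $\Theta\ge\mathrm{const}\cdot\sigma^{l}$
there, for some $l$. Write
\[
 D=D_0+\sigma^{l+1}D_1,
\]
where $D_1$ is smooth and symmetric, and vanishes near $C$. Approximate $D_1$
in the $C^5$ norm by a symmetric polynomial triple $D_1'$ with the same
$4$-jets at the points of $C'$. Consider
\[
 D+\tau\sigma^{l+1}(D_1'-D_1),\qquad 0\le\tau\le1 .
\]
The change in the $1$-jet of $D$ is uniformly small. Near $C$ it is at most a
small multiple of $\sigma^l$, and near $C'$ at most a small multiple of
$\dist(\cdot,C')^4$. Now $\Theta$ is a locally Lipschitz function of the
$1$-jet. Hence $E$ remains nonzero near $\{p=0\}$, and $\Theta$ remains
positive outside $C\cup C'$, for all $\tau$. For fixed $t>0$ the sets $Z_t$
therefore form a smooth family of closed manifolds with Giroux pairs. At
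$\tau=1$ the triple is polynomial.
\end{proof}

\section{Mixed singularities with prescribed contact links}

\subsection{Inducing a polynomial form}

Write $r=|q|$ on $\re^N$.

\begin{Lem}\label{embed}
For every polynomial one-form $\beta_0$ on $\re^N$ there is a polynomial map
$\iota:(\re^N,0)\to(\co^n,0)$, whose first $N$ components are
$q_1,\ldots,q_N$, such that $\iota^*\alpha=8r^4\beta_0$ and $|\iota|$ is a
function of $r$ with positive derivative.
\end{Lem}

\begin{proof}
Call a real polynomial $f$ \emph{dominated} if $h(r^2)-f^2$ is a sum of
squares of polynomials for some polynomial $h$ with nonnegative coefficients.
Constants and coordinates are dominated. The identities
\begin{align*}
 2h_1+2h_2-(f_1+f_2)^2&=2(h_1-f_1^2)+2(h_2-f_2^2)+(f_1-f_2)^2,\\
 h_1h_2-f_1^2f_2^2&=h_1(h_2-f_2^2)+f_2^2(h_1-f_1^2)
\end{align*}
then show that all polynomials are dominated.

Write $\beta_0=\sum_jb_j\,dq_j$, and put $w_j^\pm=(1\pm b_j)(1\pm iq_j)$.
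Choose $h$ and real polynomials $f_l$ with
$\sum|w_j^\pm|^2+\sum f_l^2=h(r^2)$, and define
\[
 \iota(q)=\bigl(q,\ (r^2w_j^+)_j,\ (r^2w_j^-)_j,\ (r^2f_l)_l\bigr).
\]
Then $|\iota|^2=r^2+r^4h(r^2)$. Real components contribute nothing to
$\iota^*\alpha$, while $r^2w_j^\pm$ contributes $\pm2r^4(1\pm b_j)^2dq_j$.
The total is $8r^4\beta_0$.
\end{proof}

\subsection{The realization theorems}

\begin{The}\label{main}
Let $(M,\xi)$ be a closed connected cooriented contact manifold of dimension
$2m-1\ge3$, and fix any open book supporting $\xi$. There are a real
algebraic set $V\subset\co^n$ containing $0$, for some $n$, and a mixed
polynomial $g$ with $g(0)=0$, such that:
\begin{enumerate}
\item near the origin, $V\setminus\{0\}$ is nonsingular of real dimension
$2m$, symplectic for $d\alpha$, and transverse to the centered spheres;
\item for all small $r>0$, the form $\alpha$ is contact on
$K_r=V\cap S_r^{2n-1}$, and $(K_r,\ker\alpha)$ is contactomorphic to
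$(M,\xi)$;
\item $g/|g|$ is an open book on $K_r$ supporting $\ker\alpha$. If $m$ is
even, it is diffeomorphic to the given open book. If $m$ is odd, this holds
after at most one positive stabilization of the given open book.
\end{enumerate}
More precisely, $(K_r,\alpha,g)$ is equivalent to an $s$-fold stabilization
of any prescribed Giroux pair on $M$, with $s=0$ for even $m$ and $s\le1$ for
odd $m$.
\end{The}

\begin{proof}
Represent $\xi$ and the open book by a Giroux pair, choose $W$ by
Proposition~\ref{fill}, and let $(E,\beta,g)$ be the triple of
Proposition~\ref{poly}. Put $\Phi(q)=(q/r,r)$ on $\re^N\setminus\{0\}$. For a
large odd integer $e$, define
\[
 E_0=r^e\,E\circ\Phi,\qquad g_0=r^e\,g\circ\Phi,\qquad
 \beta_0=r^{2e}\,\Phi^*\beta .
\]
By symmetry, every monomial of $E$, of $g$ and of the coefficients of $\beta$
has odd total degree in $(q,t)$. The forms $d(q_j/r)$ and $dr$ contain only
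odd powers of $r$. So only even powers of $r$ occur in $E_0,g_0,\beta_0$, and
these are polynomial and vanish at $0$.

The cone $\re\cdot Y$ is algebraic and nonsingular away from $0$. Thus
\[
 V_0=\{q\in(\re\cdot Y)\times\re^d:\ E_0(q)=0\}
\]
is algebraic. Near the origin $V_0\setminus\{0\}$ is nonsingular, since it is
cut out transversally, and $\Phi$ identifies it with $Z\cap\{t>0\}$. Its link
of radius $r$ corresponds to $Z_r$.

Take $\iota$ from Lemma~\ref{embed}, and put $V=\iota(V_0)$. This is a
polynomial graph over $V_0$, hence algebraic. As the mixed function, take
$g_0(\operatorname{Re}z_1,\ldots,\operatorname{Re}z_N)$. The map $\iota$
carries the links of $V_0$ onto the spherical links of $V$, and
\[
 \iota^*\alpha=8r^{2e+4}\,\Phi^*\beta .
\]
On each link the form and the function are therefore positive constant
multiples of those on $Z_r$. Such rescalings preserve the Giroux condition.
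This proves the last assertion, and with it (2), (3) and transversality.
Finally, on $Z\cap\{t>0\}$ and with $a=2e+4$,
\[
 \bigl(d(t^a\beta)\bigr)^m=t^{am-1}
 \bigl(am\,dt\wedge\beta\wedge(d\beta)^{m-1}+t\,(d\beta)^m\bigr).
\]
By \eqref{sympl} this is nowhere zero once $am\ge K$, which proves (1).
\end{proof}

\begin{The}[Complete intersections]\label{icis}
Let $(M,\xi)$ be as in Theorem~\ref{main}, and suppose that it satisfies
condition \textup{(P)}. There is a polynomial mixed ICIS
$F:(\co^n,0)\to(\co^{n-m},0)$ whose zero fiber has properties \textup{(1)}
and \textup{(2)} of that theorem. Given a supporting open book, one can
choose $F$ and a mixed polynomial $g$ so that $(F,g)$ is also a mixed ICIS,
and $g/|g|$ supports $\ker\alpha$ on $K_r$ and realizes the given open book
after fewer than $2^m$ positive stabilizations.
\end{The}

\begin{proof}
Take $W$ stably parallelizable in Proposition~\ref{fill}, and $Y=S^{L-1}$ in
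Lemma~\ref{ambient}. In the preceding proof, $V_0\subset\re^N$ is then
defined by the $k=N-2m$ equations $E_0=0$ alone. Together with the $2n-N$
equations of the graph $\iota(\re^N)$, they give $2(n-m)$ real polynomial
equations for $V$, independent along $V\setminus\{0\}$ near the origin. Group
them into $n-m$ mixed polynomials. The map $(F,g)$ is a submersion along its
punctured zero fiber, because $0$ is a regular value of $g$ on each small
link.
\end{proof}

After conjugating one component if necessary, $F$ is strictly
holomorphic-like in the sense of \cite{RS}, since its links are contact and
connected.

\begin{Cor}\label{three}
Every closed connected cooriented contact three-manifold is the contact link
of a mixed ICIS with symplectic punctured zero fiber.
\end{Cor}

\begin{proof}
A closed oriented three-manifold $M$ bounds a simply connected parallelizable
four-manifold $W$ \cite{Kap}. After fixing a framing, a stable complex
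structure is a map to $SO/U$. The groups $\pi_j(SO/U)$ for $j=1,2,3$ are
$0,\mathbb Z,0$. So the only obstruction to extending the structure from $M$
lies in $H^3(W,M;\mathbb Z)\cong H_1(W;\mathbb Z)=0$, and condition (P)
holds.
\end{proof}

\begin{Rem}
If only the contact structure is wanted, the functions $g$ and the form $\ell$
can be omitted throughout, and the existence of supporting open books is not
needed. We give no bound on $n$. We do not claim that $\alpha$ itself is
adapted to $g/|g|$, only that some positive multiple of it is, nor that
$g|_V$ has an isolated critical point.
\end{Rem}

\subsection{Examples and the remaining question}

\begin{Exam}
Every overtwisted structure on $S^3$, every contact structure on $T^3$, and
every contact structure on a closed hyperbolic three-manifold is induced by
$\alpha$ on the link of a mixed ICIS. None of them is Milnor fillable. Thus
neither fillability nor the uniqueness theorem of \cite{CNP} extends to mixed
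complete intersections, even to those with symplectic zero fiber.
\end{Exam}

\begin{Exam}
The link of a holomorphic ICIS satisfies (P), using its Milnor fiber. The
condition depends only on the almost contact class. So every contact
structure in that class is the contact link of a mixed ICIS. By \cite{BEM},
this includes overtwisted structures in all dimensions.
\end{Exam}

Theorem~\ref{icis} needs some hypothesis. If $F$ is a mixed ICIS, its link
bounds the part of a nearby regular fiber inside the ball, and this manifold
has trivial normal bundle. For instance, the standard contact $\re P^5$ is
realized by Theorem~\ref{main}, but it is not stably parallelizable and so is
not the link of a mixed ICIS.

For a mixed hypersurface with contact link, all of (P) is necessary. The
symplectic normal bundle of the link then has real rank two, so its framing
is, up to conjugation, homotopic to a complex one. The stable complex
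structure of the link is therefore that of $\co^n$, and it extends over the
nearby fiber. In higher codimension this argument fails, which leaves the
following problem.

\begin{Qst}
Let $M$ bound a parallelizable manifold. Is every contact structure on $M$
induced on the link of a mixed ICIS, whether or not it satisfies (P)?
\end{Qst}

\end{document}
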